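\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Explicit bounds for divisor sums represented by binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s(n)=\sigma(n)-n$. Troupe proved that the number of $n\le x$ for which $s(n)$ is a sum of two squares has the same order of magnitude as the number of sums of two squares up to $x$. We show that the ratio of the two counts eventually lies between $1/5$ and $\sqrt2+o(1)$. The same constants serve for every primitive binary quadratic form of nonsquare discriminant that takes positive values. The proof rests on an estimate of Bombieri--Vinogradov type for $s(n)$.
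\end{abstract}

\maketitle

\section{Introduction}

Write $s(n)=\sigma(n)-n$ for the sum of the proper divisors of $n$. Much of the recent work on this function is guided by a conjecture of Erd\H{o}s, Granville, Pomerance and Spiro \cite{egps}.

\begin{conjecture}\label{conj}
The preimage under $s$ of a set of density zero has density zero.
\end{conjecture}

The conjecture is open; see \cite{bddpt} for a recent account. Pollack \cite{pol} settled the case of the primes, and Pollack, Pomerance and Thompson \cite{ppt} that of sets with at most $x^{1/2+o(1)}$ elements up to $x$. By a theorem of Landau \cite{lan}, there are $(K+o(1))x/\sqrt{\log x}$ sums of two squares up to $x$, where $K=0.7642\ldots$. Troupe \cite[Theorem 1.2]{tro} showed that $s(n)$ is a sum of two squares for $\asymp x/\sqrt{\log x}$ values of $n\le x$, with unspecified constants.

We sharpen Troupe's theorem and extend it to other quadratic forms, with constants that do not depend on the form.

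\begin{theorem}\label{main}
Let $f$ be a primitive integral binary quadratic form of nonsquare discriminant which is not negative definite. Let $B(x)$ count the positive integers up to $x$ represented by $f$, and let $B_s(x)$ count the $n\le x$ for which $s(n)$ is represented by $f$. Then
\[
\frac15<\liminf_{x\to\infty}\frac{B_s(x)}{B(x)}\le\limsup_{x\to\infty}\frac{B_s(x)}{B(x)}\le\sqrt2 .
\]
\end{theorem}

For sums of two squares, this places $B_s(x)$ between $0.152\,x/\sqrt{\log x}$ and $1.081\,x/\sqrt{\log x}$ for all large $x$.

We expect that $B_s(x)\sim B(x)$, but we have not been able to prove this. The corresponding asymptotic formula for shifted primes that are sums of two squares appears in recent preprints of Jiang, Lau and L\"u \cite{jll} and of Hughes \cite{hug}. Those papers concern a fixed linear function of a prime. If $P$ is the largest prime factor of $n=mP$ and $P\nmid m$, then $s(n)=Ps(m)+\sigma(m)$ is also linear in $P$, but its coefficients are typically as large as a power of $P$.

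The constant $\sqrt2$ reflects the level of distribution $x^{1/2-\eps}$ that we establish for $s(n)$ in Proposition \ref{bv}. (For earlier work on small moduli, see \cite{lps}.) To reach this level we apply Young's large sieve for rationals \cite{you} to products of the fractions $1+1/p$, exploiting how close these are to $1$. For the lower bound we use Iwaniec's combination of the half-dimensional sieve with a switching argument \cite{iw72,iw76}, which we carry out for $m$ almost as large as $x^{1/2}$. The reductions in Section 3 refine those of Pollack \cite{pol} and Troupe \cite{tro}.

Section 2 collects facts about sieves and quadratic forms. In Section 3 we use a rough upper bound to remove inconvenient values of $n$, and in Section 4 we study $s(n)$ in progressions for the $n$ that remain. The two halves of Theorem \ref{main} are proved in Sections 5 and 6.

\bigskip

\noindent\textbf{Notation.} The letters $p,\ell,P$ denote primes, and $P(n)$ is the largest prime factor of $n$, with $P(1)=1$. A factorization $n=mP$ always has $P=P(n)$. We write $L=\log x$, $\log_k$ for the $k$-fold iterated logarithm, and $\|t\|$ for the distance from $t$ to $\Z$. A star on a sum restricts it to primitive characters. Throughout, $\eps>0$ is small and fixed, $\delta=\eps^{10}$, and $x\to\infty$. Implied constants may depend on $f$. They may depend on $\eps$ in bounds that save a power of $L$ or of $x$, and throughout Section 4, but the constant in $O(\eps)$ never does.

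\section{Preliminaries}

We begin with two general tools.

\begin{lemma}\label{hr}
Let $\cQ$ be a set of primes, and let $M\ge1$, $y\ge2$, $u\ge0$. The number of $m\le M$ whose $y$-smooth part is at least $y^u$, and for which no $p\in\cQ$ satisfies $p\parallel m$, is
\[
\ll M\exp\bigg(-\frac u2-\sum_{p\in\cQ,\ p\le M}\frac1p\bigg).
\]
\end{lemma}

\begin{proof}
Define a multiplicative function by $g(p^j)=p^{j/(2\log y)}$ for $p\le y$ and $g(p^j)=1$ for $p>y$, except that $g(p)=0$ for $p\in\cQ$. Since $0\le g(p^j)\le e^{j/2}$ and $e^{1/2}<2$, the Halberstam--Richert bound \cite[Lemma 2.4]{pol} gives $\sum_{m\le M}g(m)\ll M\exp(\sum_{p\le M}(g(p)-1)/p)$. Now $\sum_{p\le y}(p^{1/(2\log y)}-1)/p\ll1$, and each $m$ being counted has $g(m)\ge e^{u/2}$.
\end{proof}

The second tool is the Rosser--Iwaniec sieve; see \cite{iw80} or \cite[Chapters 11, 12, 14]{fi}.

\begin{lemma}\label{sieve}
Let $\kappa\in\{1/2,1\}$, let $\cR$ be a set of primes below $z$, and let $D=z^t$ with $t\in(1,2]$ fixed. There are weights $|\lambda_d^\pm|\le1$, supported on squarefree $d\le D$ composed of primes in $\cR$, such that the indicator function of the integers $k$ with no prime factor in $\cR$ lies between $\sum_{d\mid k}\lambda_d^-$ and $\sum_{d\mid k}\lambda_d^+$, and such that the following holds. Let $g$ be any multiplicative function with $0\le g(p)<1$ and
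\[
\prod_{p\in\cR,\ y\le p<y'}(1-g(p))^{-1}\le\Big(\frac{\log y'}{\log y}\Big)^{\kappa}\Big(1+\frac{O(1)}{\log y}\Big)\qquad(2\le y<y'),
\]
and put $V=\prod_{p\in\cR}(1-g(p))$. Then, uniformly in $g$ as $D\to\infty$,
\[
\sum_d\lambda_d^+g(d)\le(F^+(t)+o(1))V,\qquad \sum_d\lambda_d^-g(d)\ge(F^-(t)+o(1))V.
\]
For $\kappa=1/2$ we have $F^+(t)=2\sqrt{e^\gamma/(\pi t)}$ and $F^-(t)=F^+(t)\artanh\sqrt{1-1/t}$. For $\kappa=1$ we take only $t=2$, where $F^+(2)=e^\gamma$ and $F^-(2)=0$.
\end{lemma}

It will matter that the weights do not depend on $g$.

Let $\Delta$ be the discriminant of $f$, and put $H=8|\Delta|$. A prime $p\nmid H$ is \emph{split} or \emph{inert} according as $(\frac\Delta p)$ is $1$ or $-1$. The primes dividing $H$ are neither. A positive integer is \emph{split} if all its prime factors are. Call an integer \emph{$p$-good} if $f$ represents it over $\Z_p$, and let $\varrho_p>0$ be the Haar measure of $f(\Z_p^2)$.

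We use the following classical facts \cite[Chapters 9 and 14]{cas}. Being $p$-good is unaffected by multiplication by the square of a $p$-adic unit. For split $p$ every integer is $p$-good, and for inert $p$ the nonzero $p$-good integers are those in which $p$ has even exponent. A positive integer is $p$-good for all $p$ exactly when some form in the genus of $f$ represents it. The genera are the cosets of the squares in the class group.

Let $C_1,\dots,C_h$ be the elements of the class group, and let $\cQ_i$ be the set of split primes represented by $C_i$ with $L^{(i-1)/h}<\log p\le L^{i/h}$. Chebotarev's theorem gives $\sum_{p\in\cQ_i}1/p\gg\log_2x$. The idea behind part (ii) of the next lemma goes back to Bernays \cite{ber}.

\begin{lemma}\label{forms}
Let $k$ be a positive integer.
\begin{itemize}
\item[(i)] If $k$ is $p$-good for all $p\mid H$, then $k$ has an even number of inert prime factors, counted with multiplicity.
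\item[(ii)] If $k$ is $p$-good for all $p$ and has a prime factor in each $\cQ_i$, then $f$ represents $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k_0$ be a positive value of $f$. The Hilbert symbol $(kk_0,\Delta)_p$ equals $1$ for $p\mid H$ and at infinity. For $p\nmid H$ it equals $-1$ exactly when $p$ is inert and has odd exponent in $k$. So (i) follows from the product formula.

For (ii), choose $p_i\in\cQ_i$ dividing $k$ and put $\Pi=p_1\cdots p_h$. By composition, $k\Pi$ is represented in the genus of $f\prod C_i$. As the $p_i$ are split, the local criterion shows that the same is true of $k/\Pi$. Hence $k/\Pi$ is represented by the class $fC_j^2\prod C_i^{-1}$ for some $j$. Now compose with representations of $p_j$ by $C_j^{-1}$ and of each other $p_i$ by $C_i$.
\end{proof}

By the Landau--Selberg--Delange method \cite[Chapter II.5]{ten}, each reduced class $b\bmod H$ with $(\frac\Delta b)=1$ contains
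\begin{equation}\label{landau}
\frac{2c_0}{\varphi(H)}\frac{t}{\sqrt{\pi\log t}}\Big(1+O\Big(\frac1{\log t}\Big)\Big)
\end{equation}
split integers up to $t$, where
\[
c_0=\lim_{y\to\infty}\prod_{p\le y}\Big(1-\frac1p\Big)^{1/2}\prod_{p\le y,\ p\text{ split}}\Big(1-\frac1p\Big)^{-1}.
\]
For the rest of the paper we put
\[
w=\frac{\log_2x}{(\log_3x)^2},\qquad W=\operatorname{lcm}(1,\dots,\lfloor w\rfloor),\qquad
\varrho=\prod_{p\le w}\varrho_p,\qquad \Gamma=2\sqrt{\frac{e^\gamma\log w}{\pi L}} .
\]
Thus $W=L^{o(1)}$ and $\varrho\asymp(\log w)^{-1/2}$. We need Bernays's theorem in the following form.

\begin{lemma}\label{bernays}
We have $B(x)\sim\varrho\Gamma x$. In particular, $B(x)\asymp x/\sqrt L$.
\end{lemma}

\begin{proof}
By Lemmas \ref{hr} and \ref{forms}(ii), up to an error $o(x/\sqrt L)$ we may count the $k\le x$ that are $p$-good for all $p$. Write $k=k_1k_2$, where $k_2$ is the largest split divisor. The conditions are that the inert part of $k_1$ be a square and that $k_2$ lie in certain reduced classes modulo $H$, depending on $k_1$. By Lemma \ref{forms}(i), the estimate \eqref{landau} applies to these classes. The sum of $k_1^{-2/3}$ converges, so we may sum over $k_1$ to obtain
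\[
B(x)\sim\frac{2c_0x}{\sqrt{\pi L}}\prod_{p\text{ not split}}\varrho_p\Big(1-\frac1p\Big)^{-1}
=\frac{2x}{\sqrt{\pi L}}\prod_p\varrho_p\Big(1-\frac1p\Big)^{-1/2}.
\]
Truncate the last product at $w$ and apply Mertens's theorem.
\end{proof}

Call an integer \emph{admissible} if it is $p$-good for every $p\le w$, has no inert prime factor in $(w^{1/5},w]$, and is not divisible by $q^2$ for any prime power $q\in(w^{1/5},w^{2/5}]$. Every $p\le w^{1/5}$ has a power $q$ in the last interval, and $Hq^2\mid W$. Hence admissibility depends only on the residue class modulo $W$. It is also unaffected by multiplication by an integer that is coprime to $W$ and is $1\bmod H$.

An integer that is $p$-good for all $p\le w$ but not admissible is divisible by $q^2$ for some prime power $q\in(w^{1/5},w]$. Comparing local densities prime by prime, we find that there are $(1+o(1))\varrho W$ admissible classes modulo $W$.

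\section{A rough upper bound and some reductions}

Let $\cM$ be the set of $m$ with $1<m\le x^{1-1/\log_2x}$ and $P(m)\le x/m$. By \cite[Lemma 2.1]{tro}, only $O(x/L^2)$ integers $n\le x$ have $P(n)\le x^{1/\log_2x}$ or $P(n)^2\mid n$. So all but $O(x/L)$ of the $n\le x$ have the form $mP$ with $m\in\cM$ and $P\nmid m$, and then $s(n)=Ps(m)+\sigma(m)$. For $m\in\cM$ put
\[
N(m)=m\sigma(m)s(m),\qquad \nu(m)=\frac{x}{m(\log(x/m))^{3/2}},\qquad
\Phi(m)=\prod_{\substack{p\mid WN(m)\\ p\text{ inert}}}\Big(1+\frac1p\Big).
\]
Note that $\sqrt{\log w}\ll\Phi(m)\ll\log_2x$. Call a prime $P\le x/m$ \emph{viable} for $m$ if no inert prime $p\nmid m$ with $w<p\le(x/m)^{1/10}$ satisfies $p\parallel Ps(m)+\sigma(m)$.

\begin{lemma}\label{crude}
Let $m\in\cM$, and let $q\le(x/m)^{1/10}$ be $1$ or a prime power. The number of viable $P$ with $q\mid Ps(m)+\sigma(m)$ is
\[
\ll\nu(m)\Phi(m)\frac{(q,m,\sigma(m))}{q}.
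\]
The number of viable $P$ for which some $\cQ_i$ contains no prime factor of $Ps(m)+\sigma(m)$ is $\ll\nu(m)L^{-c}$, where $c=c(f)>0$.
\end{lemma}

\begin{proof}
Put $X=x/m$. If the congruence is soluble, then $(q,s(m))=(q,m,\sigma(m))$ and $P$ lies in one class modulo $q/(q,s(m))$. We sift the integers up to $X$ in this class. For each $p\le X^{1/10}$ with $p\nmid q$, remove the multiples of $p$. If moreover $p$ is inert and $p\nmid WN(m)$, remove the $p-1$ further classes $t\bmod p^2$ with $p\parallel ts(m)+\sigma(m)$. The remainder term for a squarefree modulus $d$ is $O(\tau(d)d)$, so Selberg's sieve of level $X^{1/5}$ gives the first bound.

For the second, treat the primes of $\cQ_i$ in the same way as the inert ones. This gains a factor $\ll(\log_2x)^{O(1)}\exp(-\sum_{p\in\cQ_i}1/p)$.
\end{proof}

Let $\cF$ be the set of $m\le x$ for which no prime $\ell>e^{\sqrt L}$ satisfies $\ell\parallel m$. An Euler product gives $\sum_{m\in\cF}1/m\ll\sqrt L$. The next lemma is a variant of \cite[Lemma 2.7]{pol}.

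\begin{lemma}\label{divides}
Uniformly for $q\ge1$,
\[
\sum_{\substack{m\le x,\ m\notin\cF\\ q\mid s(m)}}\frac1m\ll L\Big(e^{-\sqrt L}+\frac{\tau(q)}{\varphi(q)}\log_2x\Big).
\]
\end{lemma}

\begin{proof}
Write $m=m'\ell$ with $\ell>e^{\sqrt L}$ and $\ell\nmid m'$. Given $m'$, the prime $\ell$ lies in one class modulo $q/g$, where $g=(q,s(m'))$ divides $m'$. Taking the least such $\ell$ separately and applying the Brun--Titchmarsh inequality to the others, we get $\sum1/\ell\ll e^{-\sqrt L}+(q,m')\log_2x/\varphi(q)$. Finally, $\sum_{m'\le x}(q,m')/m'\ll\tau(q)L$.
\end{proof}

Put $u(m)=L/\log(x/m)$, so that $\nu(m)=xL^{-3/2}u(m)^{3/2}/m$. Call $m\in\cM$ \emph{typical} if
\begin{itemize}
\item[(T1)] $u(m)\le(\log_3x)^{1/10}$;
\item[(T2)] $W\mid\sigma(m)$;
\item[(T3)] $(m,\sigma(m))$ is $w$-smooth;
\item[(T4)] $\sum_{p\mid N(m),\,p>w}1/p\le(\log_3x)^{-2/3}$.
\end{itemize}
For typical $m$ we have $\Phi(m)\asymp\sqrt{\log w}$. Call $m\in\cM$ \emph{regular} if
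\begin{itemize}
\item[(R1)] $m\le x^{1-2\eps}$;
\item[(R2)] the $x^\delta$-smooth part of $m$ is at most $x^\eps$;
\item[(R3)] some prime $\ell\mid m$ has $x^\delta<\ell\le x^\eps$ and $\|\log(x/m)/\log\ell\|\ge1/4$.
\end{itemize}

\begin{prop}\label{typical}
\textup{(i)} The sum of $\nu(m)\Phi(m)$ over the atypical $m\in\cM$ is $o(B(x))$.

\textup{(ii)} Its sum over the typical, irregular $m\in\cM$ for which no inert $p\le w$ satisfies $p\parallel m$ is $O(\eps B(x))$.
\end{prop}

\begin{proof}
Lemma \ref{hr}, with $y=2x/M$, gives
\begin{equation}\label{block}
\sum_{m\in\cM,\ M/2<m\le M}\frac{e^{u(m)/2}}m\ll1\qquad(M\ge2).
\end{equation}

(i) We must show that the sum of $u(m)^{3/2}\Phi(m)/m$ over atypical $m$ is $o(L)$. For a prime $p$,
\begin{equation}\label{sigma}
\sum_{\ell^j\le x,\ p\mid\sigma(\ell^j)}\ell^{-j}\ll\frac{\log_2x}p+p^{-1/2}.
\end{equation}
Here we use Brun--Titchmarsh for $j=1$, and the inequality $\ell^j>p/2$ for $j\ge2$. Put $\Omega_y(m)=\sum_{p\mid N(m),\,p>y}1/p$. The primes $p>L^2$ contribute $O(1/L)$ to $\Omega_y(m)$. So \eqref{sigma} and Lemma \ref{divides} yield
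\begin{equation}\label{omega}
\sum_{m\in\cM\setminus\cF}\frac{\Omega_y(m)}m\ll L\Big(\frac{\log_2x}y+y^{-1/2}\Big)\qquad(2\le y\le L).
\end{equation}

Take first $y=(\log_2x)^{10}$. The $m$ with $m\in\cF$ or $\Omega_y(m)>1$ have reciprocal sum $\ll L(\log_2x)^{-5}$. They are negligible, because $u(m)^{3/2}\Phi(m)\ll(\log_2x)^{5/2}$. All other $m$ have $\Phi(m)\ll\sqrt{\log_3x}$, and by \eqref{block} those among them failing (T1) are negligible too. For the rest, $u(m)^{3/2}\Phi(m)\ll(\log_3x)^{13/20}$. It therefore suffices to show that those failing (T2), (T3) or (T4) have reciprocal sum $\ll L\log_4x/\log_3x$.

If (T2) fails, then for some $q\le w$ no prime $\ell\equiv-1\pmod q$ has $\ell\parallel m$. By the Siegel--Walfisz theorem, the reciprocal sum of these $m$ is $\ll wL\exp(-\log_2x/(2w))$, which is acceptable. Now take $y=\log_2x\,(\log_3x)^3$, so that $\sum_{w<p\le y}1/p\ll\log_4x/\log_3x$. This bound deals with the $m$ having a prime factor in $(w,y]$. Any other $m$ failing (T3) is divisible by $p\ell^j$ with $p>y$, $\ell\ne p$ and $p\mid\sigma(\ell^j)$. By \eqref{sigma}, these contribute $O(L(\log_3x)^{-3})$. Finally, if (T4) fails then $\Omega_y(m)>1/\log_3x$, and by \eqref{omega} these $m$ contribute $O(L(\log_3x)^{-2})$.

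(ii) Here we must bound the sum of $u(m)^{3/2}/m$ by $O(\eps L/\sqrt{\log w})$. For $m\le x^\eps$ this follows from an Euler product. Split the other $m$ into $O(L)$ blocks $(M/2,M]$. Including the inert primes $p\le w$ in $\cQ$ gains a factor $(\log w)^{-1/2}$ in each use of Lemma \ref{hr}, and in particular in \eqref{block}. This settles the $m$ failing (R1), since they have $u(m)>1/(2\eps)$.

For the remaining $m$ we have $u(m)^{3/2}\le\eps^{-3/2}$. By Lemma \ref{hr}, the number in a block failing (R2) is $\ll Me^{-\eps/(2\delta)}/\sqrt{\log w}$. An $m$ failing (R3) is divisible by no prime $\ell\in(x^\delta,x^\eps]$ with $\|\log(x/M)/\log\ell\|\ge1/3$. Put $\xi=\log(x/M)/L\ge\eps$. By Mertens's theorem, these primes have reciprocal sum
\[
\int_{\xi/\eps}^{\xi/\delta}1_{\|t\|\ge1/3}\frac{dt}t+o(1)=\frac13\log\frac\eps\delta+O(1).
\]
So there are $\ll\eps^3M/\sqrt{\log w}$ such $m$ in the block. Both bounds are sufficient.
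\end{proof}

We next separate the large prime factors of $n$. A \emph{cell} is the set of primes in a reduced class modulo $H$ and in one of the intervals
\[
\big(x^\delta(1+1/L)^i,\ x^\delta(1+1/L)^{i+1}\big],\qquad i\ge0.
\]
Its \emph{scale} is the left endpoint of the interval. A \emph{box} is a set
\[
\cC=\{m_0p_1\cdots p_j:\ p_i\in\cP_i\},
\]
where $m_0$ is $x^\delta$-smooth and $\cP_1,\dots,\cP_j$ are cells of scales $X_1<\dots<X_j$. Distinct boxes are disjoint. All but $O(x/L)$ of the $n\le x$ lie in a box contained in $(x/L,x]$. Indeed, any other $n$ has two prime factors (possibly equal) in one interval, or has $n\le2x/L$, or has $n>x(1+1/L)^{-1/\delta}$.

Call a box \emph{regular} if it is contained in $(x/L,x]$ and contains some $n=mP$ with $m$ regular. Such an $n$ has $\log P=\log(x/m)+O(\log L)$. Hence a regular box has an index $i_0<j$ for which $Y=X_{i_0}$ satisfies
\begin{equation}\label{regular}
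x^\delta\le Y\le x^\eps,\qquad \Big\|\frac{\log X_j}{\log Y}\Big\|\ge\frac15,\qquad \prod_{i\ne i_0}X_i\ge x^{1-3\eps}.
\end{equation}
Let $\cN$ be the set of $n$ that lie in a regular box and for which $-n$ is admissible. It is a union of regular boxes, and $\#\cN\le(1+o(1))\varrho x$. Every $n=mP\in\cN$ has $m\in\cM$ and $P\nmid m$.

\section{Divisor sums in arithmetic progressions}

Let $s^*(n)$ be the largest divisor of $s(n)$ coprime to $n$. Put $g_m(d)=1/\varphi(d)$ if $(d,N(m))=1$, and $g_m(d)=0$ otherwise.

\begin{prop}\label{bv}
Let $D=x^{1/2-2\eps}$. For every fixed $A>0$,
\[
\sum_{\cC\text{ regular}}\ \sum_{\substack{d\le D\\(d,H)=1}}\bigg|\sum_{n=mP\in\cC}\big(1_{d\mid s^*(n)}-g_m(d)\big)\bigg|\ll\frac x{L^A}.
\]
\end{prop}

We use the following case of Young's theorem \cite[Theorem 1.1]{you}. For $Q,T,N\ge1$, complex numbers $c_{a,b}$ and any $\eta>0$,
\begin{multline}\label{young}
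\int_{T/2}^T\sum_{Q/2<q\le Q}\ \sideset{}{^*}\sum_{\psi\bmod q}\bigg|\sum_{\substack{ab\le N\\(a,b)=1}}c_{a,b}\,\psi(a)\overline\psi(b)\Big(\frac ab\Big)^{it}\bigg|^2dt\\
\ll_\eta(QTN)^\eta(Q^2T+N)\sum|c_{a,b}|^2 .
\end{multline}
Fix a regular box, a positive integer $r$ and a real number $Q\in[2,x]$. Write
\[
S_i(\psi)=\frac1{X_i}\sum_{\substack{p\in\cP_i\\(p(p+1),r)=1}}\psi(p+1)\overline\psi(p),\qquad
\langle F\rangle=\frac1Q\sum_{Q/2<q\le Q}\ \sideset{}{^*}\sum_{\psi\bmod q}F(\psi).
\]
Thus $|S_i|\le1$ and $\langle1\rangle\le Q$. For a list $I$ of indices, with repetitions allowed, put $S_I=\prod_{i\in I}S_i$, $X_I=\prod_{i\in I}X_i$ and $Y_I=\min_{i\in I}X_i$.

\begin{lemma}\label{moment}
For nonempty lists $I$ of bounded length, uniformly in the box, $r$ and $Q$,
\[
\langle|S_I|^2\rangle\ll x^{o(1)}\Big(\frac Q{X_I}+\frac{X_I}{QY_I}\Big).
\]
\end{lemma}

\begin{proof}
Expand $X_IS_I$ as a sum over tuples $(p_i)_{i\in I}$. For each tuple write $\prod(p_i+1)=ga$ and $\prod p_i=gb$ with $(a,b)=1$. Its contribution is $\psi(a)\overline\psi(b)\sum_{e\mid(g,q)}\mu(e)$. By Cauchy's inequality,
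\[
|X_IS_I(\psi)|^2\le\tau(q)\sum_{e\ge1}\bigg|\sum_{a,b}c^{(e)}_{a,b}\,\psi(a)\overline\psi(b)\bigg|^2,
\]
where $c^{(e)}_{a,b}$ counts the tuples that give $a/b$ and have $e\mid g$. The largest prime in a tuple divides none of the numbers $p_i+1$, so it equals $P(b)$. By induction, $a/b$ determines the tuple up to order. Also $\tau(g)\ll1$. Hence $\sum_e\sum_{a,b}|c^{(e)}_{a,b}|^2\ll X_I$.

Put $T=Y_I/|I|$. Each fraction that occurs has $ab\ll X_I^2$ and $0<\log(a/b)\le1/T$. So the number $\phi_{a,b}=\frac2T\int_{T/2}^T(a/b)^{it}dt$ has real part at least $\cos1$. The inner sum above is the average over $t\in[T/2,T]$ of the sum in \eqref{young} with coefficients $c^{(e)}_{a,b}/\phi_{a,b}$. Cauchy's inequality and \eqref{young} now give
\[
QX_I^2\langle|S_I|^2\rangle\ll x^{o(1)}(Q^2+X_I^2/T)X_I.\qedhere
\]
\end{proof}

\begin{lemma}\label{saving}
Put $R=x^{\delta/6}$ and $\eta=\delta^2/100$. If $R\le Q\le2D$, then
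\[
\langle|S_1\cdots S_j|\rangle+Q^{-1}\langle|S_{i_0}|\rangle\ll x^{-\eta+o(1)}.
\]
\end{lemma}

\begin{proof}
We suppress factors $x^{o(1)}$. By Cauchy's inequality and Lemma \ref{moment}, the second term is $\ll(1/Y+1/Q^2)^{1/2}$, which is small enough.

For the first term, partition the indices other than $i_0$ into sets $I$ and $J$ with $X_I\le X_J$, choosing $X_J$ as small as possible. Then $X_J/Y_J\le X_I$, since otherwise we could move the least index of $J$ into $I$. We claim that
\begin{equation}\label{balanced}
\langle|S_IS_J|\rangle\ll1.
\end{equation}
Suppose that $Q\le X_I$. A minimal subset $I'\subset I$ with $X_{I'}\ge Q$ has $X_{I'}/Y_{I'}<Q$. Hence $\langle|S_I|^2\rangle\le\langle|S_{I'}|^2\rangle\ll1$, and the same holds for $J$. Suppose instead that $Q>X_I$. Then $\langle|S_I|^2\rangle\ll Q/X_I$, even if $I$ is empty. Since $Q^2\le X_IX_J$ by \eqref{regular}, we also have $\langle|S_J|^2\rangle\ll Q/X_J+X_I/Q\ll X_I/Q$. In both cases \eqref{balanced} follows from Cauchy's inequality.

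By \eqref{balanced}, the characters with $|S_{i_0}|\le x^{-\eta}$ contribute $\ll x^{-\eta}$. Let $E$ be the indicator function of the other characters, and define $\xi,\xi'$ by $Q=Y^\xi=X_jY^{\xi'}$. Lemma \ref{moment}, applied to $k=\lceil\xi\rceil\le1/\delta$ copies of $i_0$, gives
\[
\langle E\rangle\le x^{2k\eta}\langle|S_{i_0}|^{2k}\rangle\ll x^{2\eta/\delta}\big(Y^{\xi-k}+Y^{k-1-\xi}\big)\ll x^{2\eta/\delta}Y^{-\|\xi\|}.
\]
Applied to the index $j$ together with $\max(0,\lceil\xi'\rceil)$ copies of $i_0$, it gives in the same way
\[
\langle E|S_j|^2\rangle\ll x^{2\eta/\delta}\big(Y^{-\|\xi'\|}+Q^{-1}\big).
\]
By \eqref{regular}, $\|\xi\|+\|\xi'\|\ge\|\xi-\xi'\|\ge1/5$. Therefore
\[
\langle E|S_j|\rangle\ll x^{2\eta/\delta}\big(Y^{-1/5}+R^{-1}\big)^{1/2}\ll x^{\delta/50-\delta/12}\le x^{-\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{bv}]
For each $m_0$ there are $L^{O(1)}$ regular boxes, and $Z=X_1\cdots X_j\le x/m_0$. So it is enough to bound the contribution of one box by $O(Z/L^A)$ for every $A$. By orthogonality,
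\[
1_{d\mid s^*(mP)}=\frac1{\varphi(d)}\sum_{\chi\bmod d}\chi(\sigma(m))\overline\chi(m)\,\chi(P+1)\overline\chi(P).
\]
Replace $P$ on the right by a reduced residue $t\bmod d$ and average over $t$. The result is $g_m(d)$, because for $(m,d)=1$ the congruence $ts(m)+\sigma(m)\equiv0\pmod d$ has one reduced solution if $(d,N(m))=1$ and none otherwise. Thus $g_m(d)$ is given by the same formula, with $\chi(P+1)\overline\chi(P)$ replaced by
\[
J(\chi)=\frac1{\varphi(d)}\sum_{\substack{t\bmod d\\(t,d)=1}}\chi(1+t)=\sum_{e\mid d,\ q\mid e}\frac{\mu(e)}{\varphi(e)}\ll\frac{\tau(d)}{\varphi(q)}.
\]
Here $q$ is the conductor of $\chi$. We compare the two formulas, separating large and small conductors.

If $q>R$, write $d=qr$. Then $\chi(k)=\psi(k)1_{(k,r)=1}$ with $\psi$ primitive modulo $q$. For a given $r$ and a dyadic range of $q$, the contribution is
\[
\ll x^{o(1)}\frac Zr\big(\langle|S_1\cdots S_j|\rangle+Q^{-1}\langle|S_{i_0}|\rangle\big).
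\]
By Lemma \ref{saving}, these characters contribute $O(Zx^{-\eta/2})$ in total.

For $q\le R$ we fix $m$ and sum only over $P\in\cP_j$. We may assume that $(d,m\sigma(m))=1$, since otherwise all terms vanish. For $(t,d)=1$, the sum of $\chi(\sigma(m)(t+1))\overline\chi(mt)$ over the characters modulo $d$ of conductor at most $R$ equals
\[
\sum_{e'\mid(d,\,t+1)}\mu(e')\sum_{q\mid d,\ q\le R}\ \sum_{e\mid(q,\,ts(m)+\sigma(m))}\mu(q/e)\varphi(e).
\]
For given $e$ and $e'$, the conditions on $t$ select at most one reduced class modulo $k=[e,e']$. Put
\[
E(k)=\max_{(t,k)=1}\Big|\#\{P\in\cP_j:P\equiv t\ (\mathrm{mod}\ k)\}-\frac{\#\cP_j}{\varphi(k)}\Big|.
\]
Allowing for the $O(L)$ primes dividing $d$, we see that the contribution of $m$, summed over $d$, is
\[
\ll L^2\sum_{k\le D,\ (k,H)=1}\frac{\tau(k)^3}{\varphi(k)}\min(R,\varphi(k))\,(E(k)+L).
\]
Trivially $E(k)\ll X_j/\varphi(k)+1$, so the terms with $k>R^2$ give $\ll x^{o(1)}(X_j/R+R)$. Since $R^2\le X_j^{1/3}$, the other terms give $O(X_j/L^A)$ by the Bombieri--Vinogradov theorem, once Cauchy's inequality and the trivial bound have been used to remove $\tau(k)^3$. There are at most $Z/X_j$ values of $m$, and the proposition follows.
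\end{proof}

In the next two sections we sift $s^*(n)$ by the set $\cR$ of inert primes in $(w,z)$, where $z$ is a fixed power of $x$. The functions $g_m$ satisfy the hypothesis of Lemma \ref{sieve} with $\kappa=1/2$, uniformly in $m$. The product $V_m=\prod_{p\in\cR}(1-g_m(p))$ satisfies
\begin{equation}\label{V}
V_m\ll\frac{\Phi(m)}{\sqrt L}\quad\text{for all }m\in\cM,\qquad V_m\sim\sqrt{\frac{\log w}{\log z}}\quad\text{uniformly for typical }m.
\end{equation}

\section{Proof of the upper bound in Theorem \ref{main}}

Consider the $n\le x$ for which $f$ represents $s(n)$. We may suppose that $n=mP$ with $m\in\cM$ and $P\nmid m$. Then $P$ is viable for $m$. By Lemma \ref{crude} and Proposition \ref{typical}(i), we lose $o(B(x))$ integers by assuming that $m$ is typical. By Lemma \ref{crude} and (T1), the number of remaining $n$ with $q^2\mid s(n)$ for some prime power $q\in(w^{1/5},L]$ is
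\[
\ll\frac{x\log_3x}{L^{3/2}}\sum_{q>w^{1/5}}\sum_{m\le x}\frac{(q^2,m)}{q^2m}
\ll\frac{x\log_3x}{\sqrt L}\sum_{q>w^{1/5}}\frac{\tau(q^2)}{q^2}=o(B(x)).
\]
After these are discarded, $s(n)$ is admissible. By (T2) we have $s(n)\equiv-n\pmod W$, so $-n$ is admissible as well. In particular, no inert $p\le w$ has $p\parallel m$. By Lemma \ref{crude} and Proposition \ref{typical}(ii), all but $O(\eps B(x))$ of our integers belong to $\cN$.

Take $z=D^{1/2}$. Proposition \ref{bv}, with the moduli $d=p^2$, shows that only $O(x/L)$ of the $n\in\cN$ have $p^2\mid s^*(n)$ for some $p\in(L,z)$. We discard these too. An inert prime dividing $s^*(n)$ divides it at least twice, so for the surviving $n$ the number $s^*(n)$ has no prime factor in $\cR$. By Lemma \ref{sieve} and Proposition \ref{bv}, the number of survivors is at most
\[
\sum_{n\in\cN}\ \sum_{d\mid s^*(n)}\lambda_d^+\le(F^+(2)+o(1))\sum_{n=mP\in\cN}V_m+O(x/L).
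\]
Each $m$ occurs $\ll x/(m\log(x/m))\le\nu(m)\sqrt L$ times. By \eqref{V} and Proposition \ref{typical}(i), the atypical $m$ contribute $o(B(x))$. The typical ones contribute at most
\[
(1+o(1))\varrho x\,F^+(2)\sqrt{\frac{\log w}{\log z}}=(1+o(1))\varrho\Gamma x\sqrt{\frac L{\log D}} .
\]
By Lemma \ref{bernays}, $B_s(x)\le(\sqrt2+O(\eps))B(x)$ for large $x$. Since $\eps$ is arbitrary, the upper bound follows. \qed

\section{Proof of the lower bound in Theorem \ref{main}}

We count only integers with a prime factor above $x^{1/2}$, sorted by the size of that factor. Put
\[
\Theta(v)=\frac12\int_0^{v^2}\artanh\Big(\frac{v^2-u}{1-u}\Big)\frac{du}{(1-u)\sqrt u},\qquad K_\theta=\frac{4\theta}{2\theta-1}.
\]

\begin{prop}\label{lower}
Fix $1/2<\theta<\theta'<1$ and $v>0$ with $v^2<\min(2\theta-1,1/3)$. The number of $n\le x$ with $x^\theta<P(n)\le x^{\theta'}$ for which $f$ represents $s(n)$ is at least
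\[
\Big(\big(\sqrt2\artanh v-K_\theta\Theta(v)\big)\log\frac{\theta'}\theta+o(1)\Big)B(x).
\]
\end{prop}

\begin{proof}
Put $\zeta=(1-v^2)/2$ and $z=x^\zeta$, so that $\zeta>1/3$ and $\zeta>1-\theta$. Implied constants may now depend on $\theta,\theta',v$, and we take $\eps$ small in terms of these.

\medskip\noindent\emph{Step 1: Sifting up to $z$.}
Let $\cN'$ be the union of the boxes in $\cN$ on which $x^\theta<P(n)\le x^{\theta'}$ throughout. Counting $m$ in classes modulo $W$ for each $P$, we find $(1+o(1))\varrho x\log(\theta'/\theta)$ integers $n=mP\le x$ with $P$ in this range and $-n$ admissible. Each $m>1$ occurs $\ll\nu(m)\sqrt L$ times, and $\Phi(m)\gg1/\varrho$. So Proposition \ref{typical} shows that all but $O(\eps\varrho x)$ of these $n$ lie in $\cN'$ and have $m$ typical.

Apply the weights $\lambda_d^-$ of level $D$ to the numbers $s^*(n)$ with $n\in\cN'$. Proposition \ref{bv} controls the remainders. The main term attached to each $n$ is positive, so we may drop those with $m$ atypical. By \eqref{V} and Lemma \ref{bernays}, at least
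\begin{equation}\label{sifted}
\Big(\sqrt2\,(\artanh v)\log\frac{\theta'}\theta-O(\eps)\Big)B(x)
\end{equation}
integers $n=mP\in\cN'$ have $s^*(n)$ free of primes in $\cR$. For each of them $P$ is viable for $m$, and $x^{1-\theta'}/L<m\le x^{1-\theta}$.

\medskip\noindent\emph{Step 2: Further exclusions.}
Call a primitive character $\psi$ \emph{exceptional} if its conductor $q\in(1,x]$ is coprime to $H$ and
\[
\bigg|\sum_{\ell\le t,\ \ell\equiv b\ (\mathrm{mod}\ H)}\psi(\ell)\bigg|>tL^{-12}
\]
for some $t\in[x^\delta,x]$ and some reduced class $b$. After halving the right side, we may restrict $t$ to a geometric progression with $O(L^{14})$ terms. For each such $t$, apply the large sieve to the $k$th power of the sum, where $k=\lceil2/\delta\rceil$. This shows that there are $O_\eps(L^{24k+14})$ exceptional characters in all. By the Siegel--Walfisz theorem, their conductors exceed every fixed power of $L$.

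Call $m\le x$ \emph{exceptional} if $s(m)$ is divisible by $q/r$, where $q$ is the conductor of an exceptional character, $r\mid q$ and $r\le L^7$. By Lemma \ref{divides} and the bound for $\cF$, the exceptional $m$ have reciprocal sum $O(\sqrt L)$.

From the integers counted in \eqref{sifted} we discard, in turn, those for which
\begin{itemize}
\item[(a)] $m$ is atypical or exceptional;
\item[(b)] some $\cQ_i$ contains no prime factor of $s(n)$;
\item[(c)] some prime $p>w$ divides both $m$ and $s(n)$.
\end{itemize}
By Lemma \ref{crude} and Proposition \ref{typical}(i), cases (a) and (b) account for $o(B(x))$ integers. In case (c) we have $p\nmid\sigma(m)$ by (T3). So a given pair $m,p$ accounts for $O(\nu(m)\Phi(m)/p)$ integers if $p\le(x/m)^{1/10}$, and trivially for $O((x/m)^{9/10})$ otherwise. By (T4), the total is again $o(B(x))$.

For each remaining $n$, the number $s(n)\equiv-n\pmod W$ is admissible. It has no inert prime factor in $(w,z)$, and it is less than $z^3$. By Lemma \ref{forms}, either $f$ represents $s(n)$, or $s(n)$ has exactly two inert prime factors $\ge z$, counted with multiplicity. Call $n$ \emph{bad} in the second case.

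Let $\varrho(m)$ be the proportion of reduced classes $t\bmod W$ for which $-mt$ is admissible. This condition depends only on $t\bmod H$, so $\varrho(m)$ is either $0$ or $\gg1$. Writing $X=x/m$, we shall show that the number of bad $n$ with a given $m$ is at most
\begin{equation}\label{bad}
\big(K_\theta\Theta(v)+O(\eps)\big)\varrho(m)\Gamma\frac X{\log X}.
\end{equation}
The function $\varrho(m)$ has period $W$ and mean $(1+o(1))\varrho$. So the sum of \eqref{bad} over $x^{1-\theta'}/L<m\le x^{1-\theta}$ is $(K_\theta\Theta(v)\log(\theta'/\theta)+O(\eps))B(x)$. Subtracting this from \eqref{sifted} and letting $\eps\to0$ gives the proposition.

\medskip\noindent\emph{Step 3: Switching.}
Fix an $m$ that arises from a bad $n$, and put
\[
\alpha=\frac{s(m)}{(m,\sigma(m))},\qquad \beta=\frac{\sigma(m)}{(m,\sigma(m))},\qquad y=\alpha X+\beta.
\]
Then $(\alpha,\beta)=1$ and $y\sim\alpha X\le x^{1+o(1)}$. Both $\alpha$ and $\beta$ are at most $x^{1-\theta+o(1)}$, which is smaller than $z$ by a power of $x$. By (T2) and the admissibility of $-n$, the number $\beta$ is divisible by $H$, by every $p\le w^{1/5}$, and by every inert $p\le w$. Since $\alpha P+\beta$ is coprime to $\alpha\beta$, it follows from (T3) that each bad $n=mP$ gives a solution of
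\begin{equation}\label{equation}
\alpha P+\beta=epp'\le y,\qquad e\text{ split},\quad z\le p\le p'\text{ inert},\quad(epp',\alpha\beta)=1.
\end{equation}
Moreover, $epp'\equiv\alpha P\pmod H$ lies in one of $\varrho(m)\varphi(H)$ classes, which we call \emph{permitted}.

Suppose first that $P(e)\le x^\delta$. For fixed $e$ and $p$, the integer solutions of \eqref{equation} have the form $p'=p'_0+\alpha t$, $P=P_0+ept$, where $t$ runs over an interval of length $y/(\alpha ep)\ge z/\alpha$. The determinant of these two linear forms is $\pm\beta$. By the upper bound sieve, the number of such solutions in primes is
\[
\ll\frac X{L^2}\frac{\alpha\beta}{\varphi(\alpha\beta)}\sum_{z\le p\le x}\frac1p\sum_{\substack{e\text{ split},\ P(e)\le x^\delta\\(e,\alpha\beta)=1}}\frac1{\varphi(e)}
\ll\frac X{L^2}\Phi(m)\sqrt{\delta L}\ll\sqrt\delta\,\frac{\Gamma X}L .
\]
This is acceptable in \eqref{bad}.

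In the other solutions write $e=e'\ell$ with $\ell=P(e)>x^\delta$. List the distinct quadruples $(e',\cP_1,\cP_2,\cP_3)$ that occur, where $\cP_1,\cP_2,\cP_3$ are the cells containing $\ell,p,p'$. Let $\cK$ be the union, over these quadruples, of the sets
\[
\{(e'\ell,p,p'):\ \ell\in\cP_1,\ \ell\ge P(e'),\ p\in\cP_2,\ p'\in\cP_3,\ (\ell pp',\alpha\beta)=1\}.
\]
This union is disjoint. For $(e,p,p')\in\cK$ write $k=epp'$. Then $k$ lies in a permitted class, $k\le(1+o(1))y$, $p\ge z/2$ and $p'\ge p/2$. We must bound the number of triples for which $(k-\beta)/\alpha$ is a prime exceeding $x^\theta$.

Use the weights of Lemma \ref{sieve} with $\kappa=1$ and level $D_1=Xx^{-1/2-\eps}$, sifting by the primes below $D_1^{1/2}$ that do not divide $\beta$. The number in question is at most
\begin{equation}\label{characters}
\sum_d\lambda_d^+\sum_{\cK}1_{k\equiv\beta\ (\mathrm{mod}\ \alpha d)}
=\sum_d\frac{\lambda_d^+}{\varphi(\alpha d)}\sum_{\chi\bmod\alpha d}\overline\chi(\beta)\sum_{\cK}\chi(k).
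\end{equation}

\medskip\noindent\emph{Step 4: The principal characters.}
For each triple, apply Lemma \ref{sieve} to $g(d)=1_{(d,k)=1}\varphi(\alpha)/\varphi(\alpha d)$. We have $g(\ell)\ge1/\ell$ for $\ell\nmid k$. Hence the principal characters contribute to \eqref{characters} at most
\begin{equation}\label{principal}
\frac{2+o(1)}{\alpha\log D_1}\cdot\frac{\alpha\beta}{\varphi(\alpha\beta)}\sum_{\cK}\frac e{\varphi(e)}.
\end{equation}
Put $\Psi(r)=0$ for $r\le2\zeta$, and otherwise
\[
\Psi(r)=\frac12\int_\zeta^{r/2}\frac{dt}{t(r-t)}=\frac1{2r}\log\Big(\frac r\zeta-1\Big).
\]
This function is nondecreasing for $r\le3\zeta$, and $\Theta(v)=\int_0^1\Psi(1-u)\,d\sqrt u$. Summing over $p'$ and then over $p$ by the prime number theorem for progressions, we find that the number of triples with a given $e$ is at most
\[
\frac{\varrho(m)y}{eL}\Big(\Psi\Big(1-\frac{\log e}L\Big)+o(1)\Big).
\]

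Let $\sum'$ denote a sum over split $e$ coprime to $\alpha\beta$. By \eqref{landau}, the reciprocal sum of all split $e\le t$ is $2c_0\sqrt{(\log t)/\pi}+O(1)$. M\"obius inversion and the bound $\sum_{d\mid\alpha\beta}\mu^2(d)(1+\log d)/d\ll(\log_2x)^2$ give
\[
\sideset{}{'}\sum_{e\le t}\frac1e=2c_0\sqrt{\frac{\log t}\pi}\prod_{\ell\mid\alpha\beta,\ \ell\text{ split}}\Big(1-\frac1\ell\Big)+O((\log_2x)^2)\qquad(t\ge1).
\]
These $e$ have no prime factor up to $w^{1/5}$, and $e/\varphi(e)=\sum_{d\mid e}\mu^2(d)/\varphi(d)$. So replacing $1/e$ by $1/\varphi(e)$ multiplies the sum by $1+o(1)$. Every $\ell\le w$ that is not split divides $\beta$, so (T4) and the definition of $c_0$ give
\[
c_0\prod_{\ell\mid\alpha\beta,\ \ell\text{ not split}}\Big(1-\frac1\ell\Big)^{-1}\sim\prod_{\ell\le w}\Big(1-\frac1\ell\Big)^{-1/2}\sim\sqrt{e^\gamma\log w}.
\]
Therefore, uniformly for $0\le u\le1$,
\[
\frac{\alpha\beta}{\varphi(\alpha\beta)}\sideset{}{'}\sum_{e\le x^u}\frac1{\varphi(e)}=\Gamma L\big(\sqrt u+o(1)\big).
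\]
By partial summation, \eqref{principal} is at most $(2\Theta(v)+o(1))\varrho(m)\Gamma X/\log D_1$. Since $X\ge x^\theta$, we have $2\log X/\log D_1\le K_\theta+O(\eps)$. This gives the main term in \eqref{bad}.

\medskip\noindent\emph{Step 5: The other characters.}
It remains to show that these contribute $O(X/L^2)$ to \eqref{characters}. Let $\chi\bmod\alpha d$ be induced by a primitive character $\psi$ of conductor $q>1$. Then $q\le x$ and $(q,H)=1$. The number $r=q/(q,\alpha)$ divides $d$, say $d=rd'$, and $\chi(k)=\psi(k)1_{(k,d')=1}$ on $\cK$. We have $\varphi(\alpha d)\gg\alpha rd'/L$. Summing over $d'$ and over dyadic ranges of $r$ costs two more factors of $L$. So it suffices to prove, for each $d'\le D_1$ and each $R\in[1,2D_1]$, that
\begin{equation}\label{goal}
\frac1R\sum_\psi\bigg|\sum_{\cK,\ (k,d')=1}\psi(k)\bigg|\ll\frac y{L^5},
\end{equation}
where $\psi$ runs over those of our primitive characters with $r\le R$.

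Each conductor in question divides $\alpha r$ for some $r\le R$. Distinct fractions with these denominators are therefore at least $1/(\alpha R^2)$ apart. The large sieve, with the usual passage through Gauss sums \cite[Chapter 7]{ik}, gives
\begin{equation}\label{large}
\sum_\psi\bigg|\sum_{a\le M}c_a\psi(a)\bigg|^2\ll(M+\alpha R^2)\sum_{a\le M}|c_a|^2.
\end{equation}

Suppose that $R>L^7$. Fix one of the $O(L^2)$ cells $\cP_3$, of scale $M_3$. The inner sum in \eqref{goal} then factors as a sum over $p'\le2M_3$ times a sum over $ep\le2y/M_3$. Both have coefficients $0$ or $1$, and both lengths are $\gg z$. By Cauchy's inequality and \eqref{large}, the left side of \eqref{goal} is
\[
\ll L^2\Big(\frac yR+y\sqrt{\frac\alpha z}+\alpha R\sqrt y\Big).
\]
This is $O(y/L^5)$, because $\alpha R\ll yx^{-1/2-\eps}$.

Suppose instead that $R\le L^7$. Since $q/r$ divides $s(m)$ and $m$ is not exceptional, none of the characters $\psi$ is exceptional. Fix $e'$ and the three cells, of scales $M_1,M_2,M_3$, so that $e'M_1M_2M_3\le y$. The sum over $\ell$ is $O(M_1L^{-12})$, as the coprimality conditions remove only $O(L)$ primes. Since $\alpha R^2\le z$, Cauchy's inequality and \eqref{large} show that the product of the sums over $p$ and $p'$, summed in absolute value over $\psi$, is $O(M_2M_3)$. There are $O(L^6)$ triples of cells, and $\sum1/e'\ll L$. This proves \eqref{goal}, and with it \eqref{bad} and the proposition.
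\end{proof}

It remains to choose $v$ and add the ranges. Suppose that $v^2\le0.18$. For $0\le u\le v^2$ we have $(1-u)^{-2}\le1+2u+4u^2$, and for $0\le t\le v^2$ we have $\artanh t\le(1+0.35v^4)t$. Hence
\[
\Theta(v)\le(1+0.35v^4)\Big(\frac23v^3+\frac4{15}v^5+\frac8{35}v^7\Big)\le\frac23v^3+0.36v^5.
\]
Given $\theta\in(1/2,1)$, put $t=\sqrt{1-1/(2\theta)}$ and $v=2^{-3/4}t$. Then $v^2<\min(2\theta-1,0.18)$ and $K_\theta v^2=1/\sqrt2$. Since $\artanh v\ge v+v^3/3$,
\[
\sqrt2\artanh v-K_\theta\Theta(v)\ge\sqrt2\Big(\frac23v+\frac3{20}v^3\Big)=\frac{2^{3/4}}3\,t+\frac3{20\cdot2^{7/4}}\,t^3.
\]
Apply Proposition \ref{lower} to the pieces of a fine partition of a compact subinterval of $(1/2,1)$, and then let the mesh tend to zero and the subinterval expand. As $d\theta/\theta=2t\,dt/(1-t^2)$, we obtain
\[
\liminf_{x\to\infty}\frac{B_s(x)}{B(x)}\ge\frac{2^{3/4}}3I_2+\frac3{20\cdot2^{7/4}}I_4,\qquad\text{where}\quad I_k=\int_0^{1/\sqrt2}\frac{2t^k}{1-t^2}\,dt.
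\]
Here $I_2=2\log(1+\sqrt2)-\sqrt2>0.3485$ and $I_4=I_2-\sqrt2/6>0.1128$. The lower limit therefore exceeds
\[
0.5605\cdot0.3485+0.0445\cdot0.1128>0.2003,
\]
which completes the proof of Theorem \ref{main}. \qed

\end{document}
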